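\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Canonical heights of divisors from upper bounds]{Explicit canonical heights for divisors on $\PP^N$, from upper bounds alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short, elementary proof, with smaller constants, of Ingram's explicit comparison between the naive and canonical heights of a divisor on $\PP^N$. The lower bound is deduced formally from two upper bounds, with no effective Nullstellensatz and no arithmetic intersection theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N\geq 1$ and $d\geq 2$, and consider a morphism $f:\PP^N\to\PP^N$ given by forms of degree $d$ with algebraic coefficients. Call and Silverman~\cite{callsilv} associated to $f$ a canonical height on points, and Zhang~\cite{zhang} extended it to subvarieties. For divisors, Ingram~\cite{ingram} bounded the distance from this height to the naive one, explicitly and uniformly in $f$. This note gives a simpler proof of his theorem.

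\subsection{The height comparison}
For a place $v$ of a number field $K$, let $|\cdot|_v$ be the corresponding absolute value extending a standard one on $\QQ$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. For a nonzero form $\Phi\in K[X_0, \dots, X_N]$, let $m_v(\Phi)$ be the logarithm of the Gauss norm of $\Phi$ if $v$ is finite, and the mean value of $\log|\Phi|_v$ on the torus $(S^1)^{N+1}$ if $v$ is infinite. The \emph{Philippon height} of the effective divisor $D$ defined by $\Phi$, and its \emph{canonical height}, are
\[h(D)=\sum_{v\in M_K}n_vm_v(\Phi)\qquad\text{and}\qquad \hat{h}_f(D)=\lim_{k\to\infty}\frac{h(f^k_*D)}{d^{Nk}}.\]
The first does not depend on the choice of $K$ or $\Phi$, and the existence of the limit will come out of our proof. We write $h(f)$ for the absolute logarithmic Weil height of the projective point formed by the coefficients of $f$.

\begin{theorem}[{Ingram~\cite[Theorem~1]{ingram}, with new constants}]\label{th:main}
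For every morphism $f:\PP^N\to\PP^N$ of degree $d\geq 2$ and every effective divisor $D$ on $\PP^N$, both over $\overline{\QQ}$, we have
\[\left|\hat{h}_f(D)-h(D)\right|\leq \left(C_1h(f)+C_2\right)\deg(D),\]
where
\[C_1=\frac{(N+1)d^N-N}{d-1}\qquad\text{and}\qquad C_2=C_1(N+1)(d+1)\log 2.\]
\end{theorem}

From $N+1\leq 2N$, $d-1\geq d/2$ and $d+1\leq 3d/2$, we see that
\begin{gather*}
C_1\leq 4Nd^{N-1}<5Nd^{N+1},\\
C_2\leq 9N^2d^N<3^NN^{N+1}(2d)^{N2^{N+4}d^N}.
\end{gather*}
The quantities on the far right are the values stated in~\cite{ingram}, so that statement is recovered in full. When $N=d=2$, for instance, they are $80$ and $72\cdot 4^{512}$, while Theorem~\ref{th:main} has $C_1=10$ and $C_2<63$.

\subsection{Earlier proofs, and the present one}
By Tate's telescoping sum, the problem is to bound $h(f_*D)-d^Nh(D)$ above and below by multiples of $\deg(D)$. Hutz~\cite{hutz} gave explicit estimates for the height of an image, but with errors far from linear in the degree. Ingram obtains linear errors by starting from points. He proves an explicit form of Macaulay's Nullstellensatz, deduces a lower bound for $\|F(P)\|_v/\|P\|_v^d$ for a lift $F$ of $f$, and transfers this to forms by evaluating them on well-chosen fibres of $F$.

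Later proofs also start from points, and pass to subvarieties through the intersection theory of adelically metrized line bundles. Gauthier and Vigny~\cite[Proposition~3]{gv} integrate a pointwise estimate of Call and Silverman over complex and Berkovich spaces, obtaining a comparison in one-parameter families with an unspecified constant. Mavraki and Yap~\cite[Proposition~4.1]{my} obtain explicit constants, taking Ingram's pointwise estimate as input. Both results apply in any codimension, whereas we treat only divisors.

Our proof needs no lower bound for points, nor any local lower bound for the size of an image. We prove only that $h(f^*D)$ and $h(f_*D)$ are not too large. The first estimate is a substitution, and the second comes from bounding the roots of a polynomial in one variable. Now the amount $\sigma(D)$ by which the second estimate fails to be an equality is non-negative and additive in $D$, and so it increases with $D$. In particular,
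\[\sigma(D)\leq \sigma(f^*f_*D).\]
The push-forward of a pull-back is known exactly, so the first estimate bounds the right-hand side. This is the required lower bound on $h(f_*D)$.

This last step, Lemma~\ref{lem:lower}, is the point of the note, and the ingredients have precedents. The resultant~\eqref{eq:R} and the estimate for $h(f^*D)$ are in~\cite{ingram}. So is the relation $D\leq f^*f_*D$, which is used there together with the pointwise bounds. Upper bounds for heights of images are familiar in arithmetic elimination theory (see~\cite[Section~3]{dks}), and the sources of Lemmas~\ref{lem:mahler} and~\ref{lem:res} are given where they appear. We prove all of these estimates below, assuming only textbook facts about resultants and divisors.

\section{Local contributions: two upper bounds}\label{sec:local}

In this section we fix a place $v$, omit it from the notation, and work over $\CC_v$, which is $\CC$ or some $\CC_p$. For a point $P$ and a form $\Phi$, in any number of variables, set
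\[\|P\|=\max_i|P_i|\qquad\text{and}\qquad \|\Phi\|=\sup_{\|P\|\leq 1}|\Phi(P)|.\]
If $v$ is finite then $\|\Phi\|$ is the Gauss norm, because a nonzero polynomial over the infinite residue field takes a nonzero value. In either case, $\|\Phi\|$ is the absolute value of an element of $\CC_v$. The quantity $\log^+|2|=\log\max\{1,|2|\}$ is $\log 2$ if $v$ is infinite, and $0$ otherwise.

We begin with a version of a classical inequality of Mahler~\cite{mahler}.

\begin{lemma}\label{lem:mahler}
A nonzero form $\Phi$ of degree $n$ in $N+1$ variables satisfies
\[m(\Phi)\leq \log\|\Phi\|\leq m(\Phi)+Nn\log^+|2|.\]
\end{lemma}

\begin{proof}
Only the second inequality, over $\CC$, needs an argument. For $|z|\leq 1$ we have $|z-\alpha|\leq 2\max\{1, |\alpha|\}$. By Jensen's formula, any polynomial $p$ of degree at most $n$ in one variable therefore satisfies
\[\log|p(z)|\leq n\log 2+\int_{S^1}\log|p|\,d\mu\qquad (|z|\leq 1),\]
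where $\mu$ is Haar probability measure. By homogeneity, $\|\Phi\|$ is attained at a point $P$ of the unit polydisc with some coordinate equal to $1$, say $P_0=1$. Applying the last inequality in each of the other $N$ variables in turn gives
\[\log|\Phi(P)|\leq Nn\log 2+\int_{(S^1)^N}\log|\Phi(1, w_1, \dots, w_N)|\,d\mu,\]
and this integral is $m(\Phi)$, again by homogeneity.
\end{proof}

\subsection{The size of a resultant}
Let $G_0, \dots, G_r$ be forms in $X_0, \dots, X_r$ of positive degrees $e_0, \dots, e_r$ over an algebraically closed field, and put $e=e_0\cdots e_r$. We use the following standard properties of the resultant $\Res(G_0, \dots, G_r)$; see \cite[Chapter~3, \S\S2--3]{clo} and~\cite{jou}.
\begin{enumerate}
\item[(R1)] It is a polynomial with integer coefficients in the coefficients of the $G_i$, homogeneous of degree $e/e_i$ in those of $G_i$.
\item[(R2)] It vanishes if and only if the $G_i$ have a common zero other than $0$.
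\item[(R3)] $\Res(X_0^{e_0}, \dots, X_r^{e_r})=1$.
\item[(R4)] Substituting $\lambda X_r$ for $X_r$ in every $G_i$ multiplies it by $\lambda^e$.
\end{enumerate}

Over $\CC$, and with $\ell^1$ norms, the next inequality is a case of one of Sombra~\cite[Lemma~1.3]{sombra}. We prove it by applying Gershgorin's argument to Canny's generalized characteristic polynomial~\cite{canny}, as is done for eigenvalues of tensors in~\cite{hhlq, qi}.

\begin{lemma}\label{lem:res}
Over $\CC_v$ we have
\[|\Res(G_0, \dots, G_r)|\leq \prod_{i=0}^r\|G_i\|^{e/e_i}.\]
\end{lemma}

\begin{proof}
By (R1) we may assume that $\|G_i\|=1$ for all $i$. By (R1) and (R3),
\[\chi(t)=\Res(G_0+tX_0^{e_0}, \dots, G_r+tX_r^{e_r})\]
is a monic polynomial. If $\chi(t)=0$, then by (R2) these forms have a common zero $P$ with $\|P\|=1$. Choosing $j$ with $|P_j|=1$, we find that $|t|=|G_j(P)|\leq 1$. Up to sign, $\chi(0)$ is the product of the roots of $\chi$, and so $|\chi(0)|\leq 1$.
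\end{proof}

\subsection{Pulling back and pushing forward}
Let $F=(F_0, \dots, F_N)$ be forms of degree $d$ defining $f$, so that their only common zero is $0$. Given a nonzero form $\Phi(\mathbf{X})$ of degree $n\geq 1$, we follow~\cite{ingram} in setting
\begin{equation}\label{eq:R}
R_\Phi(\mathbf{Y})=\Res\left(F_0(\mathbf{X})-Y_0Z^d, \dots, F_N(\mathbf{X})-Y_NZ^d, \Phi(\mathbf{X})\right),
\end{equation}
a resultant of $N+2$ forms in the variables $X_0, \dots, X_N, Z$, with $e=d^{N+1}n$.

Applying (R4) to $Z$ gives $R_\Phi(\lambda^d\mathbf{Y})=\lambda^{d^{N+1}n}R_\Phi(\mathbf{Y})$, so $R_\Phi$ is homogeneous of degree $d^Nn$. By (R2), it vanishes at $Q\neq 0$ exactly when there is a pair $(P, z)\neq (0,0)$ with $\Phi(P)=0$ and $F(P)=z^dQ$. The last equation forces both $P$ and $z$ to be nonzero. Hence the zero set of $R_\Phi$ in $\PP^N$ is the image under $f$ of the zero set of $\Phi$, and in particular $R_\Phi\neq 0$. This paragraph is valid over $\overline{\QQ}$ as well as over $\CC_v$.

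\begin{lemma}\label{lem:local}
Put $\|F\|=\max_i\|F_i\|$ and $b=\log\|F\|+(N+d+1)\log^+|2|$. Then
\begin{align}
m(\Phi\circ F)&\leq m(\Phi)+nb,\label{eq:localpull}\\
m(R_\Phi)&\leq d^{N+1}m(\Phi)+Nd^Nnb.\label{eq:localpush}
\end{align}
\end{lemma}

\begin{proof}
Since $\Phi$ is homogeneous, $\|\Phi\circ F\|\leq \|\Phi\|\,\|F\|^n$, and Lemma~\ref{lem:mahler} gives~\eqref{eq:localpull}.

Next, choose $a\in\CC_v$ with $|a|=\|F\|$, and let $\|Q\|\leq 1$. For each $i$ we have
\[\log\|F_i-aQ_iZ^d\|\leq \log\|F\|+\log^+|2|,\]
so Lemma~\ref{lem:res} gives
\[\log|R_\Phi(aQ)|\leq d^{N+1}\log\|\Phi\|+(N+1)d^Nn\left(\log\|F\|+\log^+|2|\right).\]
The left-hand side equals $\log|R_\Phi(Q)|+d^Nn\log\|F\|$. Taking the supremum over $Q$, and using $N+1\leq 2N$, we get
\[\log\|R_\Phi\|\leq d^{N+1}\log\|\Phi\|+Nd^Nn\left(\log\|F\|+2\log^+|2|\right).\]
Lemma~\ref{lem:mahler} turns this into
\[m(R_\Phi)\leq d^{N+1}m(\Phi)+Nd^Nn\left(\log\|F\|+(d+2)\log^+|2|\right),\]
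which implies~\eqref{eq:localpush} because $d+2\leq N+d+1$.
\end{proof}

\section{Global heights}\label{sec:global}

All divisors are now effective and defined over $\overline{\QQ}$, and $D\leq D'$ means that $D'-D$ is effective. Each $m_v$ takes products to sums (by Gauss's lemma when $v$ is finite), so
\[h(D+D')=h(D)+h(D').\]
The morphism $f$ is finite. The operation $f_*$ is additive, and sends a prime divisor $D$ to the prime divisor $f(D)$, multiplied by the degree of $D\to f(D)$. We have $\deg(f^*D)=d\deg(D)$, and the projection formula~\cite[Proposition~2.3(c)]{fulton} gives the usual identities
\begin{equation}\label{eq:projection}
\deg(f_*D)=d^{N-1}\deg(D)\qquad\text{and}\qquad f_*f^*D=d^ND.
\end{equation}
A prime divisor $D$ is a component of $f^{-1}(f(D))$, so by additivity every $D$ satisfies
\begin{equation}\label{eq:contain}
D\leq f^*f_*D.
\end{equation}

Throughout this section we write
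\[B=h(f)+(N+1)(d+1)\log 2.\]

\begin{lemma}\label{lem:upper}
For every effective divisor $D$,
\begin{align}
h(f^*D)&\leq h(D)+B\deg(D),\label{eq:pull}\\
h(f_*D)&\leq d^Nh(D)+Nd^{N-1}B\deg(D).\label{eq:push}
\end{align}
\end{lemma}

\begin{proof}
Every term is additive in $D$, so we may assume that $D$ is prime. Let $\Phi$ define $D$, and let $K$ be a number field containing the coefficients of $\Phi$ and $F$, and hence those of $R_\Phi$. The form $\Phi\circ F$ defines $f^*D$. The divisor of $R_\Phi$ is a multiple of the prime divisor $f(D)$ and has degree $d^N\deg(D)$, so by~\eqref{eq:projection} it is $d\cdot f_*D$.

Each $F_i$ has at most $(d+1)^N\leq 2^{Nd}$ monomials, so the constants $b_v$ of Lemma~\ref{lem:local} satisfy
\[\sum_{v\in M_K}n_vb_v\leq h(f)+Nd\log 2+(N+d+1)\log 2=B.\]
Summing~\eqref{eq:localpull} over all places with weights $n_v$ gives~\eqref{eq:pull}. Summing~\eqref{eq:localpush} and dividing by $d$ gives~\eqref{eq:push}.
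\end{proof}

We now reverse the inequality~\eqref{eq:push}.

\begin{lemma}\label{lem:lower}
For every effective divisor $D$,
\[h(f_*D)\geq d^Nh(D)-\left((N+1)d^N-N\right)d^{N-1}B\deg(D).\]
\end{lemma}

\begin{proof}
The function
\[\sigma(D)=d^Nh(D)+Nd^{N-1}B\deg(D)-h(f_*D)\]
is additive, and by~\eqref{eq:push} it is non-negative on effective divisors. Thus $D\leq D'$ implies $\sigma(D)\leq\sigma(D')$. Put $E=f_*D$. Using \eqref{eq:contain}, \eqref{eq:projection} and~\eqref{eq:pull}, in that order, we obtain
\begin{align*}
\sigma(D)&\leq \sigma(f^*E)\\
&=d^Nh(f^*E)+Nd^NB\deg(E)-d^Nh(E)\\
&\leq (N+1)d^NB\deg(E).
\end{align*}
As $\deg(E)=d^{N-1}\deg(D)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $a_k=d^{-Nk}h(f_*^kD)$. Apply~\eqref{eq:push} and Lemma~\ref{lem:lower} to $f_*^kD$, which has degree $d^{(N-1)k}\deg(D)$, and divide by $d^{N(k+1)}$. The result is
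\[-\frac{(N+1)d^N-N}{d^{k+1}}\,B\deg(D)\leq a_{k+1}-a_k\leq \frac{N}{d^{k+1}}\,B\deg(D).\]
So the sequence $a_k$ converges, and since $\sum_{k\geq 0}d^{-k-1}=1/(d-1)$, its limit satisfies
\begin{equation}\label{eq:final}
-C_1B\deg(D)\leq \hat{h}_f(D)-h(D)\leq \frac{N}{d-1}\,B\deg(D).
\end{equation}
Finally, $N/(d-1)\leq C_1$ and $C_1B=C_1h(f)+C_2$.
\end{proof}

\begin{remark}
Each side of~\eqref{eq:final} improves on the corresponding estimate computed in \cite[Section~3]{ingram}. There the coefficient of $h(f)\deg(D)$ is $((N+1)d^N-1)/(d-1)$ in the upper bound, and has absolute value $((N+1)d^N(d^{N+1}-1)+1)/(d-1)$ in the lower bound. The latter can exceed the value $5Nd^{N+1}$ stated in the introduction of~\cite{ingram}: it is $85$ rather than $80$ when $N=d=2$. Theorem~\ref{th:main} shows that the stated value is nonetheless valid.
\end{remark}

\end{document}
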